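# Exact level spacing distribution of the Aubry-André model at finite hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The level spacing distribution (LSD) of the Aubry-André model above its transition is known to differ from the Poisson law. It has been derived at zero hopping, and a finite sum of inverse square root peaks has been conjectured at finite hopping. Here we derive the LSD rigorously for all $V>2J$, every irrational frequency and every phase, including parameters at which the infinite chain has no localized eigenstate. It is a mixture of at most six rescaled copies of one function, the distribution of the inverse density of states. For Diophantine frequencies this function is unbounded on every subinterval of its support, so the conjectured form fails at every nonzero hopping. We also obtain the phase-averaged distribution of the adjacent gap ratio for the golden mean in closed form. At Fibonacci sizes its mean tends to $0.39668\ldots$ for all $V>2J$.

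## I. Introduction

Level statistics is a standard diagnostic of localization. In a localized random system the unfolded levels form a Poisson process [1], and the spacings of the levels themselves follow a mixture of exponentials weighted by the density of states [2]. A quasiperiodic potential also localizes, as in the Aubry-André (AA) model [3]. Its on-site energies are strongly correlated, however, so its levels need not be independent.

Yang and Wang [4] derived the LSD of the AA model at zero hopping for Fibonacci approximants of the frequency. They found two inverse square root peaks and a $\delta$-function distribution of the adjacent gap ratio $r$. At finite hopping they treated $r$ in second-order perturbation theory and conjectured a fitting form for the LSD. For the irrational golden mean they found $\langle r\rangle\approx0.4$ numerically. They also point to a result of Avila and Jitomirskaya, announced in Ref. [5], that the eigenvalue distribution in the localized regime differs from that of a random system. We have not seen its proof. In the localized regime, the eigenvalues of the infinite chain are known to be labelled by the orbit of the phase through the rotation number [6,7]. We claim neither this labelling nor the absence of Poisson statistics as new.

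In this paper we solve the problem at finite hopping. We first obtain the joint distribution of consecutive spacings, without unfolding, with no arithmetic condition and without assuming localization. We then show that the LSD has a dense set of singularities, which disproves the conjecture of Ref. [4]. Finally, we calculate $P(r)$ and $\langle r\rangle$. The longer proofs are in the Appendices.

## II. Model and results

We consider an open chain with sites $j=0,\dots,L-1$,

$$
H=J\sum_j\big(c_{j+1}^\dagger c_j+c_j^\dagger c_{j+1}\big)+V\sum_j\cos(2\pi x_j)\,c_j^\dagger c_j,\qquad x_j=\theta+j\alpha_L. \tag{1}
$$

We set $J=1$ and $V=2\lambda$ with $\lambda>1$. We fix an irrational $\alpha$ and allow any frequencies with $|\alpha_L-\alpha|\le K/L^2$, where $K$ is a constant. This covers $\alpha_L=\alpha$ and the Fibonacci approximants $\alpha_L=F_{n-1}/F_n$ with $L=F_n$. We write $\|x\|$ for the distance from $x$ to the nearest integer, and $c,C$ for positive constants.

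Let $\Sigma$ be the spectrum of the infinite chain with frequency $\alpha$, and let $N(E)$ be its integrated density of states. Its Lyapunov exponent is $\gamma(E)=\int\ln|E-E'|\,dN(E')$. The dual equation is

$$
\lambda(u_{k+1}+u_{k-1})+2\cos[2\pi(y+k\alpha)]\,u_k=Eu_k. \tag{2}
$$

We use the following known results.

- **(R1)** The dual model has the same $N$ and $\Sigma$, and its Lyapunov exponent is $\gamma-\ln\lambda$ [8]. On $\Sigma$ one has $\gamma=\ln\lambda$ [9].
- **(R2)** $N$ is absolutely continuous [10]. The Deift-Simon inequality [11], applied to Eq. (2), gives $N'(E)\ge1/(\pi V)$ for almost every (a.e.) $E\in\Sigma$.
- **(R3)** For every irrational frequency and a.e. energy with zero Lyapunov exponent, the transfer matrix of an analytic potential is analytically conjugate to rotations (Theorem 1.2 of Ref. [12]).
- **(R4)** Let $\alpha$ be Diophantine, that is, $\|k\alpha\|\ge c|k|^{-\tau}$ for some $\tau\ge1$ and all $k\neq0$. Then $N$ is $1/2$-Hölder continuous. The gaps of $\Sigma$ are intervals $(a_k,b_k)$, $k\ne0$, on which $N\equiv k\alpha \pmod 1$, and all of them are open [13]. Their lengths satisfy $0<\ell_k\le Ce^{-c|k|}$ [14].

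Define the inverse of $N$ and its derivative by

$$
\mathcal E(t)=\min\{E\in\Sigma:N(E)=t\},\qquad v(t)=\mathcal E'(t)=\frac1{N'(\mathcal E(t))}.
$$

By (R2), $0<v(t)\le\pi V$ for a.e. $t\in[0,1]$. Let $p$ be the probability distribution of $v(t)$ when $t$ is uniform on $[0,1]$.

Let $E_1<\dots<E_L$ be the levels of $H$. Put $t(x)=1-2\|x\|$, and let $t_1\le\dots\le t_L$ be the numbers $t(x_j)$ in increasing order. We compare two sequences of spacings,

$$
s_n=L(E_{n+1}-E_n),\qquad g_n=L(t_{n+1}-t_n).
$$

The $g_n$ do not depend on $V$. Up to a factor $1+O(1/L)$, the spacing $\delta E$ of Ref. [4] is $s_n/(E_L-E_1)$.

**Theorem 1.** *Let $V>2J$ and let $\alpha$ be any irrational number. For every bounded, uniformly continuous function $\Phi$ on $[0,\infty)^2$,*

$$
\lim_{L\to\infty}\ \sup_\theta\ \Big|\frac1L\sum_{n=1}^{L-2}\Big[\Phi(s_n,s_{n+1})-\int_0^1\Phi\big(v(t)g_n,\,v(t)g_{n+1}\big)\,dt\Big]\Big|=0. \tag{3}
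$$

The proof is in Appendices A and B. In distribution, a spacing is therefore the product of two independent factors: an arithmetic factor $g$, and a factor $v$ that carries all the dependence on the hopping.

Apart from the end points, the $g_n$ are $2L$ times the gaps of the set $X=\{\pm x_j\}$ on half of the circle. This set is a union of two arithmetic progressions with the same step, so it has at most six different gap lengths [15]. Denote the values of $g_n$ by $g^{(\kappa)}$ and their frequencies by $w_\kappa$. Along any sequence of sizes on which these converge, the LSD converges to

$$
P(s)=\sum_{\kappa\le6}\frac{w_\kappa}{g^{(\kappa)}}\;p\!\left(\frac{s}{g^{(\kappa)}}\right). \tag{4}
$$

A term with $g^{(\kappa)}=0$ means $w_\kappa\delta(s)$. For the Fibonacci approximants, $g_n$ alternates between $2u$ and $2(1-u)$, where $u$ is the fractional part of $2L\theta$. Equation (4) then has two terms of weight $1/2$.

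Theorem 1 does not require localization. The infinite chain has no eigenvalues if $\alpha$ is sufficiently well approximated by rationals [6], and it has none for a dense set of phases at any irrational $\alpha$ [16]. Equation (3) holds in these cases too.

We now determine $p$. Let $E_\pm$ be the end points of $\Sigma$, and let $c_k$ be the point where $\gamma$ is largest in the gap $(a_k,b_k)$. Define $f$ on $\Sigma$ by

$$
e^{f(E)}=\sqrt{(E-E_-)(E_+-E)}\ \prod_{k\neq0}\frac{\sqrt{|E-a_k|\,|E-b_k|}}{|E-c_k|}. \tag{5}
$$

**Theorem 2.** *Let $V>2J$ and let $\alpha$ be Diophantine.*

*(a) For a.e. $E\in\Sigma$ one has $1/N'(E)=\pi e^{f(E)}$. The distribution $p$ has the density*

$$
p(s)=\frac1{s^2}\sum_{E:\ \pi e^{f(E)}=s}\frac1{|f'(E)|}, \tag{6}
$$

*where $f'$ is the termwise derivative and $E$ runs over a full-measure subset of $\Sigma$.*

*(b) The support of $p$ is an interval $[0,s_*]$ with $s_*\le\pi V$. For every subinterval $I$ of positive length and every $\omega>2$,*

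$$
\int_I p(s)^\omega\,ds=\infty. \tag{7}
$$

The proof is in Appendix C. At zero hopping there are no gaps and $E_\pm=\pm V$. Equation (6) then becomes $p(s)=2/(\pi\sqrt{\pi^2V^2-s^2})$, which reproduces Eq. (8) of Ref. [4].

At finite hopping, $1/N'$ is pulled down toward zero near each gap. Next to a small gap of length $\ell$, this creates a local maximum at a distance of order $\ell^{2/3}$. That maximum gives an inverse square root peak in $p$ with weight of order $\ell^{1/3}$. These peaks accumulate everywhere in the support.

The form conjectured in Eq. (9) of Ref. [4] is

$$
P(\delta E)=\sum_\kappa\Big[\frac{A_\kappa}{\pi\sqrt{(b_\kappa L)^2-\delta E^2}}+C_\kappa\Big]\Theta\big((b_\kappa L)^2-\delta E^2\big),
$$

with one term for each branch and $\Theta$ the step function. With finitely many branches it is locally bounded away from finitely many points. By Eqs. (4) and (7), it is therefore not the limiting LSD for any $0<J<V/2$, either for the golden mean or for its approximants. It can still fit a histogram well, because the gap lengths decay exponentially.

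We turn to the adjacent gap ratio $r_n=\min(s_n,s_{n+1})/\max(s_n,s_{n+1})$ [17]. Let $\varphi=(1+\sqrt5)/2$.

**Theorem 3.** *Let $V>2J$, and suppose that $L\|k\alpha_L\|\ge c$ for $0<k<L$. Then the distribution of $r_n$ is asymptotically the same as that of $\min(g_n,g_{n+1})/\max(g_n,g_{n+1})$, uniformly in $\theta$. For $\alpha_L=1/\varphi$ and $L=F_n\to\infty$, its average over $\theta$ converges to*

$$
\overline P(r)=\frac2{(1+r)^2}+\frac{2}{\sqrt5\,\varphi^2}\Big[1-\frac{\varphi}{(1+r)^2}\Big]\Theta\big(\varphi^{-1}-r\big), \tag{8}
$$

*and*

$$
\langle r\rangle\ \to\ 2\ln2-1+\frac{1-2\ln\varphi}{\sqrt5\,\varphi}=0.39668\ldots \tag{9}
$$

The hypothesis holds for the approximants, for all $L$ if $\alpha_L=\alpha$ has bounded partial quotients, and for any irrational $\alpha_L=\alpha$ when $L$ is a continued fraction denominator.

*Proof.* Among any three points $x_j$, two lie in the same half of the circle. Hence $g_n+g_{n+1}\ge2c$. For a continuous function $\chi$, apply Eq. (3) to

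$$
\Phi(a,b)=\chi\Big(\frac{\min(a,b)}{\max(a,b)}\Big)\min\Big(1,\frac{a+b}\eta\Big).
$$

The factor $v$ cancels in the ratio. Since $v>0$ a.e., the case $\chi=1$ shows that the cutoff affects a vanishing fraction of the levels as $\eta\to0$. This proves the first statement.

By reflection symmetry, it now suffices to average the ratio of the two gaps of $X$ adjacent to $x_j$. Seen from $x_j$, the points $x_i$ have the fixed positions $(i-j)\alpha$, and the points $-x_i$ have the positions $-(i+j)\alpha-2\theta$. For uniform $\theta$, the point $x_j$ is therefore uniformly located relative to the reflected set.

For $L=F_n$, the points $x_i$ cut the circle into $F_{n-2}$ short gaps of length $\varphi^{1-n}$ and $F_{n-1}$ long gaps of length $\varphi^{2-n}$. The short gaps join $x_i$ to $x_{i+F_{n-1}}$ for $i<F_{n-2}$, so no two of them are adjacent. We measure lengths in units of the short gap.

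If both neighbors of $x_j$ always belonged to the reflected set, $r$ would be the ratio of the two parts of a uniformly split interval. That ratio has density $2/(1+r)^2$. An exception occurs exactly when both of the following hold.

1. The point $x_j$ borders a short gap of its own set. The probability is $2F_{n-2}/F_n\to2/\varphi^2$.
2. It lies in a long gap of the reflected set, at a distance $z\in(1,\varphi)$ from the end on the side of that short gap. The probability is $F_{n-1}\varphi^{1-n}dz\to dz/\sqrt5$.

In that case $r=\varphi-z$ replaces $r=(\varphi-z)/z$. Both expressions map $(1,\varphi)$ onto $(0,1/\varphi)$, with $|dz/dr|=1$ and $|dz/dr|=\varphi/(1+r)^2$ respectively. This gives Eq. (8). Equation (9) follows from

$$
\int_1^\varphi(\varphi-z)\Big(1-\frac1z\Big)dz=\varphi\Big(\frac12-\ln\varphi\Big).\qquad\square
$$

Equation (9) explains the numerical value near $0.4$ in Ref. [4]. For the approximants, Theorem 3 gives a $\delta$ function at $r=\min(u,1-u)/\max(u,1-u)$, whose phase average is $2/(1+r)^2$. The zero-hopping results of Ref. [4] for $r$ therefore remain exact for all $V>2J$ as $L\to\infty$.

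## III. Conclusion and Discussion

We have derived the LSD of the AA model throughout $V>2J$, and we draw three conclusions.

1. Equation (4) holds for every irrational frequency and every phase. It takes the same form for point spectrum and for singular continuous spectrum, so a localized-looking LSD does not imply localized eigenstates.
2. For Diophantine frequencies, any nonzero hopping turns the finitely many peaks of the zero-hopping LSD into a dense set of singularities.
3. Under the hypothesis of Theorem 3, the gap ratio is independent of $V$. For the golden mean at Fibonacci sizes, its phase average differs from the Poisson law and has a jump at $r=1/\varphi$.

We have not obtained a rate of convergence in Eq. (3), and we have not treated $V\le2J$ or interacting particles. Whether Theorem 2(b) extends to Liouville frequencies remains open.

## Appendix A: Approximate eigenstates from the dual model

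Let $H_x$ be the infinite chain with frequency $\alpha$ and phase $x$, and write $e(y)=e^{2\pi iy}$. The letter $q$ denotes a continued fraction denominator of $\alpha$, so that

$$
\|k\alpha\|\ge\frac1{2q}\qquad(0<|k|<q). \tag{A1}
$$

**Lemma 1.** *For a.e. $x$ there are numbers $\sigma_q\to0$ and unit vectors $\psi$ supported in $|j|\le\sigma_qq$ such that $\|(H_x-\mathcal E(t(x)))\psi\|\le\sigma_q/q$.*

The passage from dual Bloch waves to localized states follows Refs. [6,7]. We solve the equation for the Bloch wave only up to order $q$. Related uses of (R3) at all frequencies appear in Ref. [18].

*Proof.* The reflection $j\to-j$ lets us assume $0<x<1/2$. Put $E=\mathcal E(t(x))$, so that $N(E)=1-2x$. By (R1)–(R3), for a.e. $x$ there is an analytic $B(y)\in SL(2,\mathbb R)$ that conjugates the transfer matrix of Eq. (2) to rotations. The Möbius image $m(y)=B(y)^{-1}\cdot i$ is analytic and periodic, has $\operatorname{Im}m>0$, and satisfies

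$$
\lambda\big[m(y+\alpha)+1/m(y)\big]+2\cos2\pi y=E. \tag{A2}
$$

The imaginary part reads $\operatorname{Im}m(y+\alpha)=\operatorname{Im}m(y)/|m(y)|^2$. Hence $\int_0^1\ln|m|\,dy=0$.

The sequence with $u_k/u_{k-1}=m(y+k\alpha)$ solves Eq. (2), and its argument advances by $\arg m\in(0,\pi)$ at each step. The sign changes of $\operatorname{Re}u$ thus have density $\pi^{-1}\int_0^1\arg m\,dy$. By the Sturm oscillation theorem, this density equals $1-N(E)=2x$. Therefore, for some $a>0$,

$$
\ln m(y)=2\pi ix+\sum_{k\ne0}\mu_ke(ky),\qquad|\mu_k|\le Ce^{-2a|k|}.
$$

Define

$$
h(y)=\sum_{0<|k|<q}\frac{\mu_k\,e(ky)}{1-e(-k\alpha)},\qquad F=e^h.
$$

For real $y$ we then have $e(x)F(y)/F(y-\alpha)=m(y)[1+O(e^{-aq})]$. Equation (A2) gives

$$
\lambda e(x)F(y+\alpha)+\lambda e(-x)F(y-\alpha)+(2\cos2\pi y-E)F(y)=F(y)\,O(e^{-aq}).
$$

In terms of the Fourier coefficients $\hat F_j$, this says $\|(H_x-E)\hat F\|\le Ce^{-aq}\|\hat F\|$.

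In the strip $|\operatorname{Im}y|\le a/2\pi$ we have $|h|\le\eta_qq$, where

$$
\eta_q=C\sum_{0<|k|<q}\frac{e^{-a|k|}}{q\|k\alpha\|}.
$$

By Eq. (A1) and dominated convergence, $\eta_q\to0$. Moreover $|\hat F_j|\le e^{\eta_qq-a|j|}$ and $\|\hat F\|\ge e^{-\eta_qq}$. Truncating $\hat F$ at $|j|=(2\eta_qq+\sqrt q)/a=o(q)$ therefore causes a relative error $O(e^{-\sqrt q})$. Normalizing the truncated vector proves the lemma. $\square$

The smallest residual on a given support is a singular value of a finite matrix, so $\sigma_q$ can be chosen measurable in $x$. Fix $\varepsilon>0$. By the theorems of Egorov and Lusin, there is a compact subset $\Omega$ of the circle, of measure greater than $1-\varepsilon$, with three properties.

- **(i)** Lemma 1 holds uniformly on $\Omega$.
- **(ii)** $\mathcal E(t')-\mathcal E(t)=v(t)(t'-t)+o(|t'-t|)$ uniformly for $t\in t(\Omega)$, with $t'\in[0,1]$ unrestricted.
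- **(iii)** $v$ is continuous on $t(\Omega)$, and $0<\min v\le \max v\le\pi V$ there.

## Appendix B: Level spacings of the finite chain

Write $e_j=\mathcal E(t(x_j))$. All estimates below are uniform in $\theta$.

**Lemma 2.** *Let $q\to\infty$ with $L\ge q/K'$ and $|\alpha_L-\alpha|\le K'/q^2$. After removing at most $C\varepsilon L+o(L)$ sites, we can assign a different level of $H$ to each remaining site $j$, lying within $o(1/q)$ of $e_j$. Each remaining $x_j$ lies within $o(1/q)$ of $\Omega$. The constant $C$ depends only on $K'$.*

*Proof.* Any $q$ consecutive points $x_j$ lie within $K'/q$ of an orbit segment of $\alpha$. By Eq. (A1), every arc $I$ therefore satisfies

$$
\#\{j:x_j\in I\}\le C\,\frac Lq\,\big(q|I|+1\big). \tag{B1}
$$

The arcs complementary to $\Omega$ have total length below $\varepsilon$. Since their lengths are summable, we can choose $\delta_q\to0$ so slowly that only $o(q)$ of them are longer than $\delta_q/q$. By Eq. (B1), these long arcs contain at most $C\varepsilon L+o(L)$ points $x_j$. We remove those sites.

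For each other site choose $\hat x_j\in\Omega$ within $\delta_q/q$ of $x_j$. Translate the vector of Lemma 1 for the phase $\hat x_j$ to the site $j$. On its support, the potential of $H$ differs from the translated potential of $H_{\hat x_j}$ by $o(1/q)$. By (ii), $e_j-\mathcal E(t(\hat x_j))=o(1/q)$. Remove the $o(L)$ sites whose vectors reach the ends of the chain. We obtain unit vectors $\psi_j$ and a number $\sigma\to0$, which we may take with $\sigma q\to\infty$, such that

$$
\operatorname{supp}\psi_j\subset[j-\sigma q,\,j+\sigma q],\qquad\|(H-e_j)\psi_j\|\le\sigma/q.
$$

We make two further removals of $o(L)$ sites.

1. By Eq. (B1), applied with $2\theta$ and $2L$, there are $O(L/q)$ integers $0\le k<2L$ with $\|2\theta+k\alpha_L\|\le1/q$. Remove the sites within $2\sigma q$ of any such $k/2$.
2. Divide the energy axis into cells of length $\sqrt\sigma/q$. Averaging over the offset of the cells, we find an offset for which at most $2\sqrt\sigma L$ of the $e_j$ lie within $\sigma/q$ of a cell boundary. Remove these sites.

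Suppose that $j\neq j'$ remain and that $e_j,e_{j'}$ share a cell. By (ii), (iii) and the monotonicity of $\mathcal E$, we have $t(x_j)-t(x_{j'})=o(1/q)$. So either $\|x_j-x_{j'}\|$ or $\|x_j+x_{j'}\|$ is $o(1/q)$. If $|j-j'|\le3\sigma q$, the first option is excluded by

$$
\|(j-j')\alpha_L\|\ge\frac{1}{2q}-\frac{3\sigma K'}q,
$$

and the second by removal 1. Hence $|j-j'|>3\sigma q$.

Let $E_c$ be the center of a cell. The vectors $\psi_j$ belonging to this cell have disjoint supports, and so do the vectors $(H-E_c)\psi_j$. By removal 2, each of the latter has norm less than half the cell length. The same bound then holds for every unit vector in the span of these $\psi_j$. By the min-max principle, the cell contains at least as many levels as remaining $e_j$. $\square$

*Proof of Theorem 1.* It suffices to show that every sequence of pairs $(L,\theta)$ with $L\to\infty$ has a subsequence on which the difference in Eq. (3) tends to zero. Let $q_-\le L<q_+$ be consecutive denominators of $\alpha$. After passing to a subsequence, one of two cases occurs.

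*Case 1: $L/q$ stays between two positive constants, for $q=q_-$ or for $q=q_+$.*

Apply Lemma 2 and delete the unmatched entries from the lists $\{E_n\}$ and $\{e_j\}$. Each deletion changes a sum over consecutive triples by $O(1)$. After sorting, the two reduced lists agree entry by entry within $o(1/L)$. In the first average of Eq. (3) we may therefore replace $E_n$ by $\mathcal E(t_n)$, with error $O(\varepsilon)+o(1)$.

Let $\tilde v$ be a continuous nonnegative extension of $v$ from $t(\Omega)$ to $[0,1]$, and fix $M>0$. Since $\sum g_n\le L$, at most $2L/M$ indices have $\max(g_n,g_{n+1})>M$. For any other index with $t_{n+1}$ within $o(1/L)$ of $t(\Omega)$, property (ii) applies to both spacings. The first average in Eq. (3) thus equals

$$
\frac1L\sum_n\Phi\big(\tilde v(t_{n+1})g_n,\ \tilde v(t_{n+1})g_{n+1}\big)+O(\varepsilon+1/M)+o(1). \tag{B2}
$$

It remains to show that position and gaps become independent. For each point of $X$, counted with multiplicity, record its position and $2L$ times each of its two adjacent gaps. The empirical measures of these triples are tight, because the rescaled gaps have mean one.

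The sets $X$ and $X+\alpha_L$ differ by two points. Translation by $\alpha_L$ therefore changes the empirical measure by $O(1/L)$ in total variation. Any weak limit is invariant under the irrational rotation by $\alpha$, so it has the form $dx\otimes\nu$.

Restricting to the half circle $(-1/2,0)$, we find that the empirical law of $(t_{n+1},g_n,g_{n+1})$ converges to $dt\otimes\nu$ along a subsequence. Also $\tilde v=v$ outside a set of measure $\varepsilon$. Both averages in Eq. (3) therefore equal

$$
\iint\Phi\big(v(t)g,\,v(t)g'\big)\,dt\,d\nu(g,g')
$$

up to $O(\varepsilon+1/M)+o(1)$. We let $\varepsilon\to0$ and $M\to\infty$.

*Case 2: $L/q_-\to\infty$ and $L/q_+\to0$.*

Put $q=q_-$. If $j\equiv j'\pmod q$, then

$$
\|x_j-x_{j'}\|\le\frac{L}{qq_+}+\frac KL=o(1/q).
$$

The $t_n$ thus lie in $q$ intervals of length $o(1/q)$. By Lemma 2 and (ii), all but $C\varepsilon L+o(L)$ of the levels also lie in $q$ intervals of length $o(1/q)$.

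Since $q=o(L)$, all but $O(\varepsilon L)+o(L)$ spacings of either list lie inside these intervals, whose total length is $o(1)$. By Markov's inequality, and because $\varepsilon$ is arbitrary, both $s_n$ and $g_n$ tend to zero in distribution. Both averages in Eq. (3) tend to $\Phi(0,0)$. $\square$

## Appendix C: Singularities of the distribution $p(s)$

Here we prove Theorem 2.

**The product formula.** This step is the standard representation of a reflectionless Green function [19]. Let $G(z)=\int dN(E)/(E-z)$. For a.e. $E$ it has a finite nontangential limit, with imaginary part $\pi N'(E)$. The function $\gamma$ is the real part of a primitive of $-G$.

By Egorov's theorem, $\Sigma$ is exhausted, up to a null set, by sets on which this nontangential convergence is uniform. Take two points $E,E'$ of such a set and integrate along the legs of the right isosceles triangle with base $[E,E']$. This gives

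$$
\gamma(E')-\gamma(E)=-(E'-E)\operatorname{Re}G(E+i0)+o(|E'-E|).
$$

By (R1), $\operatorname{Re}G(E+i0)=0$ a.e. on $\Sigma$.

In a gap, $G=-\gamma'$ is increasing and $\gamma(a_k)=\gamma(b_k)$. So $G$ changes sign once, at $c_k$, and

$$
\int_{a_k}^{b_k}G\,dE=0. \tag{C1}
$$

The argument of $G$ on the real axis is now known almost everywhere. It is $\pi/2$ on $\Sigma$, it is $\pi$ on each $(a_k,c_k)$ and above $E_+$, and it is $0$ elsewhere. The exponential Herglotz representation and $G\sim-1/z$ give

$$
G(z)=\frac{-1}{\sqrt{(z-E_-)(z-E_+)}}\prod_{k\ne0}\frac{z-c_k}{\sqrt{(z-a_k)(z-b_k)}}. \tag{C2}
$$

**Proof of (a).** Write $f=\sum_{k\in\mathbb Z}f_k$, where $f_0$ is the logarithm of the prefactor in Eq. (5) and $f_k$ is the logarithm of the $k$th factor. Let $d_k(E)$ be the distance to the closed gap $k$. Let $d_0$ be the distance to $\{E_\pm\}$, and put $\ell_0=1$ and $\langle k\rangle=1+|k|$. The mean value theorem and (R4) give, on $(E_-,E_+)$,

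$$
|f_k^{(i)}(E)|\le\frac{C\ell_k}{d_k(E)^{i+1}}\quad(i=0,1,2),\qquad d_k(E)\ge c\,\|N(E)-k\alpha\|^2. \tag{C3}
$$

Using Hölder continuity to separate gaps in this way follows Ref. [14]. For $\zeta>0$ define

$$
\Sigma_\zeta=\{E\in\Sigma:\ \|N(E)-k\alpha\|\ge\zeta\langle k\rangle^{-2}\ \text{for all }k\in\mathbb Z\}.
$$

The union of these compact sets has full $dN$ measure. By (R2) it also has full Lebesgue measure in $\Sigma$.

On $\Sigma_\zeta$ we have $d_k\ge D_k:=c\zeta^2\langle k\rangle^{-4}$, so the series for $f$ and $f'$ converge uniformly. In a nontangential cone at $E\in\Sigma_\zeta$ one has $d_k(z)\ge c\,d_k(E)$. Dominated convergence in Eq. (C2) then gives $|G|\to e^{-f(E)}$ and $G'/G\to-f'(E)$.

The first limit proves $1/N'=\pi e^f$ a.e. The second shows that $f'\neq0$ a.e., since otherwise the Luzin-Privalov uniqueness theorem would make $G$ constant.

For $E,E'\in\Sigma_\zeta$ we have

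$$
|f_k(E')-f_k(E)-f_k'(E)(E'-E)|\le C\ell_kD_k^{-3}|E'-E|^2.
$$

This follows from Taylor's formula if $|E'-E|\le D_k/2$, and from bounding the three terms separately otherwise. The coefficients are summable in $k$. By Whitney's extension theorem, $f$ agrees on $\Sigma_\zeta$ with a $C^1$ function whose derivative there is $f'$. Changing variables from $E$ to $s=\pi e^{f(E)}$ in the measure $dN=dE/s$, and letting $\zeta\to0$, gives Eq. (6).

**The neighborhood of a small gap.** Fix $E_0\in\Sigma_\zeta$ with $f'(E_0)\ne0$, and put $s_0=\pi e^{f(E_0)}$. As $E_0$ and $\zeta$ vary, these values $s_0$ are dense in the support of $p$. Constants below may depend on $E_0$, but not on $k$.

By Minkowski's inhomogeneous approximation theorem [20], infinitely many $k$ satisfy $\|N(E_0)-k\alpha\|\le1/|k|$. Let $|k|\to\infty$ along these labels. The corresponding gaps converge to $E_0$, because $N(E_0)$ is not a gap label. We claim that

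$$
d_j\ge c\,\langle j\rangle^{-4\tau}\quad\text{on }[a_k,b_k],\ \text{for all }j\ne k. \tag{C4}
$$

If $1/|k|\le\zeta\langle j\rangle^{-2}/2$, the triangle inequality gives $\|(k-j)\alpha\|\ge\zeta\langle j\rangle^{-2}/2$. Otherwise $|k-j|\le C\langle j\rangle^2$, and the Diophantine condition gives $\|(k-j)\alpha\|\ge c\langle j\rangle^{-2\tau}$. In both cases Eq. (C3) yields Eq. (C4).

Write $\ell=\ell_k$, and let $\bar E$ be the midpoint of gap $k$. By Eqs. (C3) and (C4), the function $\tilde f=\sum_{j\ne k}f_j$ has a uniformly bounded derivative in this gap. Equations (C1) and (C2) say that $c_k$ is the mean of $E$ over the gap with the weight $e^{-\tilde f}/\sqrt{(E-a_k)(b_k-E)}$. This weight is symmetric about $\bar E$ up to a factor $1+O(\ell)$. Hence, with $u=E-\bar E$ and $|u|>\ell/2$,

$$
f_k=\tfrac12\ln(u^2-\ell^2/4)-\ln|u-\delta|,\qquad\delta=c_k-\bar E=O(\ell^2). \tag{C5}
$$

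Consider the window $U=\{|u|\le\ell^{1/2}\}$, and put $M=c'\ell^{-1/(8\tau)}$ with $c'$ small. For $|j|\le M$, Eq. (C4) holds on all of $U$ with half the constant. Define

$$
S=\sum_{|j|\le M,\ j\ne k}f_j.
$$

By Eq. (C3) and dominated convergence, uniformly on $U$,

$$
S\to f(E_0),\qquad S'\to f'(E_0),\qquad S''=O(1).
$$

Let $Z$ be the union of the sets $\{d_j\le\ell_j^{1/2}\}$ over $|j|>M$, $j\ne k$. Its measure is $O(e^{-cM})$. Every point of $U$ outside $Z$ and gap $k$ belongs to $\Sigma$, and there

$$
f=S+f_k+O(e^{-cM}). \tag{C6}
$$

The quantity $e^{-cM}$ is smaller than every power of $\ell$.

**Proof of (b).** First take $u=\ell\xi$, with $\xi$ in a compact subset of $(1/2,\infty)$. Equations (C5) and (C6) give, outside $Z$,

$$
\pi e^f\to s_0\sqrt{1-\frac1{4\xi^2}}.
$$

Every neighborhood of a point of $(0,s_0)$ is therefore attained on a subset of $\Sigma$ of measure at least $c\ell-|Z|>0$. By (R2), this subset has positive $dN$ measure. So the support of $p$ contains $[0,s_0]$ for each $s_0$, and it is an interval $[0,s_*]$.

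Next take $u=\ell^{2/3}\xi$. Equation (C5) gives

$$
f_k'=\frac{\ell^2}{4u(u^2-\ell^2/4)}-\frac{\delta}{u(u-\delta)}.
$$

Hence, uniformly on compact sets of $\xi\neq0$,

$$
(S+f_k)'\to f'(E_0)+\frac1{4\xi^3},\qquad(S+f_k)''=O(\ell^{-2/3}).
$$

The limit changes sign at $\xi_0=-[4f'(E_0)]^{-1/3}$. So $S+f_k$ has a critical point $E^*=\bar E+\ell^{2/3}(\xi_0+o(1))$. The value $s^*=\pi\exp[(S+f_k)(E^*)]$ tends to $s_0$.

Fix $A>1$ and put $\eta=\ell^A$. By Taylor's formula and Eq. (C6), we have $|\pi e^{f(E)}-s^*|\le\eta$ for all $E\notin Z$ with $|E-E^*|\le c\,\ell^{1/3}\eta^{1/2}$. The set $Z$ is negligible on this scale, and $N'\ge1/(\pi V)$. Thus, for large $|k|$,

$$
\int_{s^*-\eta}^{s^*+\eta}p(s)\,ds\ \ge\ c\,\ell^{1/3}\eta^{1/2}. \tag{C7}
$$

By Hölder's inequality, the $L^\omega$ norm of $p$ on this interval is at least

$$
c\,\ell^{\frac13-A\left(\frac12-\frac1\omega\right)}.
$$

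For $\omega>2$ we choose $A$ so large that the exponent is negative. The norm then diverges as $|k|\to\infty$, while the interval shrinks to $s_0$. Since the values $s_0$ are dense in $[0,s_*]$, Eq. (7) follows. $\square$

## References

[1] S. A. Molčanov, Commun. Math. Phys. **78**, 429 (1981); N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[2] F. Germinet and F. Klopp, J. Eur. Math. Soc. **16**, 1967 (2014).

[3] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[4] C. Yang and Y. Wang, Level spacing distribution of localized phases induced by quasiperiodic potentials, arXiv:2401.10067.

[5] S. Jitomirskaya, Critical phenomena, arithmetic phase transitions, and universality: some recent results on the almost Mathieu operator, *Current Developments in Mathematics* (2019); A. Avila and S. Jitomirskaya, in preparation, as cited in Ref. [4].

[6] A. Avila, J. You, and Q. Zhou, Duke Math. J. **166**, 2697 (2017).

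[7] S. Jitomirskaya and I. Kachkovskiy, Math. Res. Lett. **23**, 431 (2016); L. Ge and J. You, arXiv:2003.13946.

[8] J. Avron and B. Simon, Duke Math. J. **50**, 369 (1983).

[9] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

[10] A. Avila and D. Damanik, Invent. Math. **172**, 439 (2008).

[11] P. Deift and B. Simon, Commun. Math. Phys. **90**, 389 (1983).

[12] A. Avila, B. Fayad, and R. Krikorian, Geom. Funct. Anal. **21**, 1001 (2011).

[13] A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010), Theorems 1.1 and 1.2.

[14] M. Leguil, J. You, Z. Zhao, and Q. Zhou, Asymptotics of spectral gaps of quasi-periodic Schrödinger operators, arXiv:1712.04700, Theorem 1.1.

[15] F. R. K. Chung and R. L. Graham, Canad. J. Math. **28**, 1038 (1976); F. M. Liang, Discrete Math. **28**, 325 (1979).

[16] S. Jitomirskaya and B. Simon, Commun. Math. Phys. **165**, 201 (1994).

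[17] V. Oganesyan and D. A. Huse, Phys. Rev. B **75**, 155111 (2007).

[18] L. Ge, S. Jitomirskaya, and J. You, The robust ten martini problem, arXiv:2609.15812.

[19] W. Craig, Commun. Math. Phys. **126**, 379 (1989); M. Sodin and P. Yuditskii, J. Geom. Anal. **7**, 387 (1997).

[20] J. W. S. Cassels, *An Introduction to Diophantine Approximation* (Cambridge University Press, 1957), Chap. III.
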